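\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Positive frame vorticity, convex hypersurfaces\\ and positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orthonormal frame bundle of an oriented Riemannian three-manifold has a natural metric of signature $(3,3)$, whose space-like sections are the frames with positive vorticity in the sense of Salvai. We determine the closed three-manifolds whose frame bundle, for some Riemannian metric, contains a compact space-like submanifold of dimension three. They are exactly those admitting positive scalar curvature. The same manifolds are exactly the closed strictly convex hypersurfaces of locally hyperk\"ahler four-manifolds, and we prove the analogous result for complete, uniformly convex hypersurfaces. We also find frames with positive vorticity in infinitely many homotopy classes on the three-sphere. The main tool is a corrugation that transfers vorticity from a plane to its normal direction.
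\end{abstract}

\noindent\textsl{Keywords:} Frame vorticity, space-like submanifold, positive scalar curvature, hyperk\"ahler manifold, convex hypersurface

\medskip
\noindent\textsl{Mathematics Subject Classification 2020:} 53C21, 53C26, 53C42, 53C50, 57K33

\section{Introduction}

Since the work of Gluck and Ziller \cite{GZ}, calibrations have been used to single out the best organized structure of a given kind on a manifold. Salvai \cite{Salvai} applied this idea to orthonormal frames in dimension three, by means of the split calibrations of Mealy \cite{Mealy}. These compare the volumes of space-like submanifolds. Thus, unlike in the Riemannian setting, it is not clear whether there are any compact competitors. In this article we find the manifolds on which there are.

Let $M$ be an oriented Riemannian three-manifold and let $SO(M)$ be the bundle of its positively oriented orthonormal frames. By a \emph{frame} we mean a smooth section $b=(b_1,b_2,b_3)$ of this bundle. It determines a $(1,1)$-tensor $A$ by
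\begin{equation}\label{defA}
\nabla_Xb_i=AX\times b_i,\qquad i=1,2,3.
\end{equation}

\begin{definition}
The \textbf{vorticity} of $b$ \emph{\cite{Salvai}} is the function $X\mapsto\langle AX,X\rangle$ on unit vectors. We call $b$ \textbf{closed} if $A$ is symmetric, and \textbf{convex} if it is closed and has positive vorticity.
\end{definition}

If a curve in $SO(M)$ projects to a curve with velocity $X$ and satisfies $Db_i/dt=\xi\times b_i$, we assign to its velocity the square norm $\frac12\langle X,\xi\rangle$. This defines a metric of signature $(3,3)$ on $SO(M)$, which for space forms is the one in \cite{Salvai}. A frame is space-like exactly when its vorticity is positive. Salvai showed that the left invariant frame of $S^3$ has $A=I$ and is homologically volume maximizing, and that $A=I$ is impossible, even locally, in Euclidean and hyperbolic space.

The word convex comes from dimension four. An oriented Riemannian four-manifold is \emph{half-flat} if it is locally hyperk\"ahler, compatibly with the orientation. A hyperk\"ahler structure induces a closed frame on each oriented hypersurface, and $A$ is the shape operator. By Hadamard's theorem, a closed strictly convex hypersurface of $\R^4$ is a sphere. One might therefore expect positive vorticity to force a finite fundamental group. It does not.

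Manifolds are assumed to be connected, submanifolds of $SO(M)$ are immersed, and strictly convex means that the second fundamental form is definite.

\begin{theorem}\label{main}
For a closed oriented three-manifold $M$, the following are equivalent.

\smallskip
\emph{a)} For some Riemannian metric on $M$, there is a compact space-like three-dimensional submanifold without boundary in $SO(M)$.

\emph{b)} $M$ embeds as a strictly convex hypersurface in a half-flat four-manifold.

\emph{c)} $M$ admits a metric of positive scalar curvature.

\emph{d)} $M$ is a connected sum of spherical space forms and copies of $S^2\times S^1$.
\end{theorem}

The equivalence of (c) and (d) is due to Gromov--Lawson, Schoen--Yau and Perelman \cite{GL1,GL2,SY,Perelman}. The main new assertions are that (d) implies (a) and (b). Condition (a) says that a finite Riemannian covering of $M$ has a frame with positive vorticity. The ambient four-manifolds, here and below, are not required to be complete.

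There is no analogue of the Bonnet--Myers theorem either. The next result applies, for instance, to $\R^3$ and $S^2\times\R$.

\begin{theorem}\label{complete}
An oriented three-manifold embeds in a half-flat four-manifold as a complete hypersurface with all principal curvatures at least $1$ if and only if it admits a complete metric of uniformly positive scalar curvature.
\end{theorem}

For frames defined on $M$ itself we prove the following two theorems. In both, the metric is part of what is constructed.

\begin{theorem}\label{sums}
If two oriented three-manifolds admit convex frames, so does their connected sum. Every finite connected sum of left quotients $\Gamma\backslash S^3$ and copies of $S^2\times S^1$ admits a convex frame, and embeds as a strictly convex hypersurface in a hyperk\"ahler four-manifold.
\end{theorem}

\begin{theorem}\label{exotic}
The three-sphere admits convex frames in infinitely many homotopy classes. They can be chosen so that the plane fields $b_i^\perp$ are overtwisted contact structures.
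\end{theorem}

We do not determine which of the remaining spherical space forms admit a frame with positive vorticity without passing to a covering.

The closest earlier results are due to Geiges and Gonzalo. The coframe of a frame with positive vorticity is a contact sphere, that is, all nontrivial constant linear combinations of its components are contact forms. It is taut when the vorticity does not depend on the direction, and among closed manifolds this occurs only on left quotients of $S^3$ \cite{GG1}. Contact spheres on the connected sums in Theorem \ref{sums} were constructed in \cite{GG2}. Being a contact sphere, however, only requires that the vorticities in any two orthogonal directions have positive sum. The standard example on $S^2\times S^1$ has zero vorticity along the circles. Closed frames are studied in \cite{Bryant,FLS}, and in the language of spinors in \cite{AMM,FM}. The passage from an analytic closed frame to a hypersurface is Bryant's.

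Our necks are inspired by those of Gromov and Lawson, but a rotationally symmetric neck necessarily has negative vorticity somewhere in the axial direction. We remove it by superposing a small shear that rotates rapidly along the axis. The shear uses up part of the transverse vorticity and produces axial vorticity as a quadratic effect. Quadratic effects of fast oscillations are familiar from Nash's work \cite{Nash} and from high frequency gravitational waves \cite{Isaacson}. Here the gain tends to zero with the wavelength, so the estimates must be uniform on necks of arbitrary length.

Section \ref{Sscal} contains the obstruction and Section \ref{Scorr} the corrugation. In Section \ref{Sneck} we construct the necks, and in Section \ref{Sproofs} we prove Theorems \ref{main}, \ref{complete} and \ref{sums}. Theorem \ref{exotic} is proved in Section \ref{Ssphere}.

\section{Frame vorticity and scalar curvature\label{Sscal}}

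We work with the coframe $e=(e^1,e^2,e^3)$ dual to $b$, regarded as an $\R^3$-valued $1$-form. Every positively oriented coframe determines a metric $|e|^2$ and a frame, so we apply to coframes the terminology for frames. We use $e$ to identify tangent vectors with elements of $\R^3$ and tensors with matrices. We write $C_xy=x\times y$ and
\[
A=S+C_a,\qquad S=S^T.
\]
Positive vorticity means that $S>0$. The norm of a matrix is its operator norm.

Let $B$ be the $\R^3$-valued $2$-form $B(X,Y)=e(X)\times e(Y)$. Equation \eqref{defA} and the identity $Ax\times y+x\times Ay=((\tr A)I-A^T)(x\times y)$ give
\begin{equation}\label{de}
de=-LB,\qquad L=(\tr A)I-A^T,\qquad S=\tfrac12(\tr L)I-\tfrac12(L+L^T).
\end{equation}
Also, $\operatorname{div}b_i=\langle b_i,\sum_jb_j\times Ab_j\rangle=2\langle a,b_i\rangle$. Hence
\begin{equation}\label{dB}
dB=2a\operatorname{vol},
\end{equation}
and $e$ is closed if and only if $dB=0$.

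We record the effect of three changes of coframe.

\smallskip
(C1) If $G$ takes values in $GL_3^+$, the $2$-form of $Ge$ is $HB$, with $H=(\det G)G^{-T}$. Conversely, each $H$ with positive determinant arises from $G=(\det H)^{1/2}H^{-T}$. So $e$ is a real analytic function of $B$, pointwise.

(C2) If $\rho$ is a positive function, the tensor $S$ of $\rho e$ is $S/\rho$. Indeed, $d\rho\wedge e$ is a skew symmetric matrix times $B$.

(C3) If $R$ takes values in $SO_3$, replacing $b$ with $bR$ preserves the metric and changes $AX$ by a vector of length $|dR(X)|$.

\smallskip
A \emph{twisted frame} is a family of frames, on the sets of an open cover, that differ on overlaps by locally constant rotations. By (C3), its metric and its tensor $A$ are globally defined.

We regard $S^3$ as the group of unit quaternions and put $\theta=g^{-1}dg$, with values in $\operatorname{Im}\mathbb H=\R^3$. We orient $S^3$ by this coframe. Since $d\theta(X,Y)=-2\theta(X)\times\theta(Y)$, the coframe $r\theta$ has $A=I/r$ for any constant $r>0$. The isometry $g\mapsto pg\bar q$ pulls $\theta$ back to $q\theta\bar q$. Thus $r\theta$ defines a twisted convex frame on every oriented spherical space form, and a convex frame on every left quotient.

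The following is a form of the conformal Lichnerowicz argument (compare \cite{Hijazi}). We denote by $\sigma_2$ the second elementary symmetric function of the eigenvalues.

\begin{proposition}\label{obstruction}
Let $M$ be a closed oriented Riemannian three-manifold. If $SO(M)$ contains a compact space-like three-dimensional submanifold $N$ without boundary, then the metric of $M$ is conformal to one of positive scalar curvature.
\end{proposition}

\begin{proof}
The fibers of $SO(M)$ are totally null, so $N$ is transverse to them and $N\to M$ is a finite covering. With the pulled back metric, $N$ has a tautological frame with $S>0$. Differentiating \eqref{defA}, we see that the curvature operator of the pair $X,Y$ is $C_w$, where
\[
w=(\nabla_XA)Y-(\nabla_YA)X-AX\times AY.
\]
For orthonormal $X,Y$ the sectional curvature is $-\langle w,X\times Y\rangle$. Adding over the three coordinate planes and using $\sigma_2(A)=\sigma_2(S)+|a|^2$, we obtain
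\[
\scal=2\sigma_2(S)+2|a|^2-4\operatorname{div}a.
\]
Hence, for any function $u\not\equiv0$ on $N$,
\[
\int_N 8|\nabla u|^2+\scal u^2=\int_N2|2\nabla u+ua|^2+2\sigma_2(S)u^2>0.
\]
Applying this to the lift of a first eigenfunction $u>0$ of the conformal Laplacian of $M$, we find that the first eigenvalue is positive. Multiplying the metric by $u^4$ then gives positive scalar curvature.
\end{proof}

\section{Corrugation of closed frames\label{Scorr}}

Consider a family of three-manifolds $U$ with coframes $e$, to each of which a number $\eps\in(0,1]$ is attached. A function (more precisely, one for each member of the family) is called \emph{tame} if it is bounded, and so are its iterated derivatives of each order along $b_1,b_2,b_3$, uniformly over the family. A $1$-form is tame if its coefficients in the coframe are tame. All the estimates $O(\cdot)$ are uniform over the family. We assume the following.

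\smallskip
(H1) The matrix $L$ is tame, and $\rho e$ is closed for a positive function $\rho$ such that $d\log\rho$ is tame.

(H2) A tame map $v:U\to S^2$ is given. We put $\alpha=\langle v,e\rangle$ and $J=C_v$.

(H3) For $n=1,2$, we are given a tame function $q_n$, whose values are traceless symmetric matrices with $q_nv=0$, and an $\R/2\pi\mathbb Z$-valued function $\varphi_n$ on a neighborhood of $\supp q_n$, on which $d\varphi_n-n\alpha/\eps$ is tame.

\smallskip
Let
\[
Q_n=(\cos\varphi_n+\sin\varphi_n\,J)\,q_n,\qquad Q=Q_1+Q_2.
\]
Since $Jq_n=-q_nJ$, each $Q_n$ is traceless and symmetric, anticommutes with $J$ and annihilates $v$. Moreover $|Q_n|=|q_n|$ and $\tr Q_n^2=2|q_n|^2$.

\begin{lemma}\label{corrugation}
There is $\eps_0>0$ such that each member of the family with $\eps<\eps_0$ has a coframe $\tilde e=Ge$ for which $\rho\tilde e$ is closed, $G=I+O(\eps)$, $G=I$ outside $\supp q_1\cup\supp q_2$, and
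\begin{align}
\tilde S&=S-Q+O(\eps),\label{first}\\
\langle\tilde Sv,v\rangle&=\langle Sv,v\rangle+\eps\left(|q_1|^2+\tfrac12|q_2|^2\right)+O(\eps^2).\label{gain}
\end{align}
Here $\tilde S$ is the matrix associated with $\tilde e$ by \eqref{de}.
\end{lemma}

\begin{proof}
By a \emph{wave} we mean a real, scalar or matrix valued, finite expression
\[
W=\sum_{m\in\mathbb Z^2}W_m\exp\left(\sqrt{-1}\,(m_1\varphi_1+m_2\varphi_2)\right),
\]
where $W_m=\overline{W_{-m}}$ is tame and is supported in $\supp q_n$ whenever $m_n\ne0$. Products of waves are waves. The frequency of the exponent $m$ is $m_1+2m_2$. We denote by $\dot W$ the wave obtained by multiplying each term by $\sqrt{-1}$ times its frequency. A wave is \emph{oscillating} if it has no term of frequency zero. In that case it equals $\dot V$ for an oscillating wave $V$, obtained by termwise division. Note that $\dot W$ is always oscillating.

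Define $\curl W$ by $dW\wedge e=(\curl W)B$. We have $\alpha\wedge e=-JB$, and so (H3) gives
\begin{equation}\label{curl}
\curl W=-\eps^{-1}\dot WJ+W^\sharp,
\end{equation}
where $W^\sharp$ is a wave involving only the exponents of $W$.

We first construct exact perturbations of $\rho^2B$. Let $W=\dot V$ be an oscillating matrix wave with $Wv=0$, and put $\eta(W)=\eps VJe$. Since $-J^2=I-vv^T$, we have $-WJ^2=W$. By \eqref{de}, \eqref{curl} and (H1),
\begin{equation}\label{exact}
d\left(\rho^2\eta(W)\right)=\rho^2(W+\eps W^\flat)B,
\end{equation}
where $W^\flat$ is again a wave involving only the exponents of $W$.

Let $P=Q_1+\frac12Q_2$. Since $\dot Q_n=nJQ_n$, we have
\begin{equation}\label{Pdot}
\dot PJ=JQJ=Q.
\end{equation}
Let $f$ be an oscillating scalar wave, to be chosen later, and define $\tilde B$ by
\[
\rho^2\tilde B=\rho^2B+d\left(-\eps\rho^2\eta(P)+\eps^2\rho^2\eta(fJ)\right).
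\]
This form is closed. By \eqref{exact}, $\tilde B=HB$ with
\[
H=I-\eps P+\eps^2(fJ-P^\flat)+\eps^3(fJ)^\flat.
\]
For small $\eps$, we put $G=(\det H)^{1/2}H^{-T}$ and $\tilde e=Ge$. By (C1) and \eqref{dB}, $\rho\tilde e$ is closed. Clearly $G=I$ outside the supports of the $q_n$. As $P$ is traceless and symmetric and $J$ is skew symmetric, Taylor's formula gives
\[
G=I+\eps P+\eps^2(K+fJ)+E,\qquad K=P^2+(P^\flat)^T-\left(\tfrac12\tr P^\flat+\tfrac14\tr P^2\right)I.
\]
The wave $K$ does not depend on $f$. The remainder $E$ is $\eps^3$ times a smooth function of $\eps$ and finitely many waves. Waves are $O(1)$ and their first derivatives are $O(1/\eps)$, so $E=O(\eps^3)$ and $\curl E=O(\eps^2)$. By \eqref{curl} and \eqref{Pdot},
\[
\curl G=-Q+\eps\left(P^\sharp-\dot KJ-\dot fJ^2\right)+O(\eps^2).
\]
Now $d\tilde e=(\curl G-GL)B$, so the matrix $\tilde L$ of $\tilde e$ is $(GL-\curl G)H^{-1}$. Since $H^{-1}=I+\eps P+O(\eps^2)$, we get
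\begin{equation}\label{Ltilde}
\tilde L=L+Q+\eps\left(QP+F+\dot fJ^2\right)+O(\eps^2),
\end{equation}
where $F=LP+PL-P^\sharp+\dot KJ$ is an oscillating wave independent of $f$. Together with \eqref{de}, this proves \eqref{first}.

For a matrix $W$, let $\lambda(W)=\frac12\tr W-\langle Wv,v\rangle$. By \eqref{de}, $\langle Sv,v\rangle=\lambda(L)$ and $\langle\tilde Sv,v\rangle=\lambda(\tilde L)$. We compute $\lambda(Q)=0$, $\lambda(J^2)=-1$ and
\[
\lambda(QP)=\tfrac12\tr(QP)=|q_1|^2+\tfrac12|q_2|^2+\tfrac34\tr(Q_1Q_2).
\]
The last term has frequencies $\pm1$ and $\pm3$, so it is oscillating. Hence we can choose $f$ such that
\[
\dot f=\tfrac34\tr(Q_1Q_2)+\lambda(F).
\]
With this choice, applying $\lambda$ to \eqref{Ltilde} gives \eqref{gain}.
\end{proof}

We will use the lemma when $v$ is an eigenvector of $S$. Then, by \eqref{first}, the component of $\tilde Sv$ orthogonal to $v$ has length at most $\kappa\eps$, for a constant $\kappa$. It follows that, for fixed $c>0$ and small $\eps$,
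\begin{equation}\label{criterion}
\tilde S\ge c\ \text{ on }v^\perp\quad\text{and}\quad\langle\tilde Sv,v\rangle\ge c\eps\qquad\Longrightarrow\qquad\tilde S\ge c\eps/2.
\end{equation}
Indeed, $2\kappa\eps yz\le\frac c2y^2+\frac{2\kappa^2}{c}\eps^2z^2$ for all $y,z\in\R$.

Next we fix the amplitudes. The traceless symmetric matrices annihilating $v$ form a plane bundle over $S^2$, which is trivial over the complements $V_1$, $V_2$ of the two poles. Multiplying unit sections by a subordinate partition of unity, we obtain smooth sections $p_n$, with compact support in $V_n$, such that
\begin{equation}\label{amplitudes}
|p_1|+|p_2|=1,\qquad\text{and hence}\qquad|p_1|^2+\tfrac12|p_2|^2\ge\tfrac13.
\end{equation}

\section{Convex necks\label{Sneck}}

Let $(v,t)$ denote the points of $S^2\times\R$. Given a function $\psi(t)$ with values in $(0,\pi)$, consider the coframe
\begin{equation}\label{epsi}
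e_\psi=v\,dt+R_\psi\,dv,\qquad R_\psi=\cos\psi-\sin\psi\,J,
\end{equation}
where $J=C_v$. We orient $S^2\times\R$ by it. For $X,Y$ tangent to $S^2$ we have
\begin{align*}
B(X,Y)&=X\times Y,& de_\psi(X,Y)&=-2\sin\psi\;X\times Y,\\
B(\partial_t,X)&=JR_\psi X,& de_\psi(\partial_t,X)&=-X-\psi'JR_\psi X.
\end{align*}
Thus $Lv=2\sin\psi\,v$, and $L=\psi'+\sin\psi-\cos\psi\,J$ on $v^\perp$. By \eqref{de},
\begin{equation}\label{Spsi}
Sv=\psi'v,\qquad S=\sin\psi\ \text{ on }v^\perp,\qquad a=-\cos\psi\;v.
\end{equation}
Since $dt\wedge B=v\operatorname{vol}$, it follows from \eqref{dB} that $\rho(t)e_\psi$ is closed when
\begin{equation}\label{rho}
\rho'/\rho=\cos\psi.
\end{equation}

In the polar coordinates $g=\cos\psi+\sin\psi\,v$ of $S^3$, one has
\begin{equation}\label{polar}
\theta=v\,d\psi+\sin\psi\;R_\psi\,dv.
\end{equation}
On an interval where $\psi'=\sin\psi$, the solutions of \eqref{rho} are $\rho=r\sin\psi$, and so $\rho e_\psi=r\theta$. To join two spheres, $\psi$ has to go back from almost $\pi$ to almost $0$, which by \eqref{Spsi} produces negative vorticity. Lemma \ref{corrugation} compensates for it if $\psi$ decreases slowly enough.

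\begin{proposition}\label{neck}
For each $\delta\in(0,1)$ there is $c(\delta)>0$ with the following property. Given $r_0,r_1>0$, some cylinder $S^2\times[t_0,t_1]$ has a convex frame $b$ such that:

\smallskip
\emph{a)} Near $t=t_0$ and $t=t_1$ its coframe is isomorphic, respectively, to $r_0\theta$ and $r_1\theta$ on an inner collar of the boundary of a ball of radius $\delta$ in the unit sphere $S^3$.

\emph{b)} Its vorticity is at least $c(\delta)/\max(r_0,r_1)$, and the distance between the two ends is at least $1$.

\emph{c)} For any $R_0,R_1\in SO_3$ there is a frame with positive vorticity, for the same metric, equal to $bR_0$ near $t=t_0$ and to $bR_1$ near $t=t_1$.
\end{proposition}

\begin{proof}
Let $s=\sin(\delta/2)$. We build a smooth function $\psi$ from three consecutive pieces.

The first piece is nondecreasing, goes from $\pi-\delta$ to $\pi-\delta/2$, satisfies $\psi'=\sin\psi$ on an initial interval, and is constant near its end. The last piece is nondecreasing, goes from $\delta/2$ to $\delta$, is constant near its beginning, and satisfies $\psi'=\sin\psi$ on a final interval. Up to translation, these two pieces depend only on $\delta$.

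For the middle piece, fix a function $\psi_0$ on a compact interval, going from $\pi-\delta/2$ to $\delta/2$, with $-s^2/24\le\psi_0'\le0$. We take it constant near the endpoints and on three further intervals, where its values are $2\pi/3$, $\pi/2$ and $\pi/3$. The middle piece is $\psi_0(\eps t)$, with those three intervals lengthened by arbitrary amounts $T_1,T_2,T_3\ge0$, respectively.

Let $\chi(t)\in[0,1]$ vanish near $t_0$ and $t_1$ and equal $1$ outside the initial and final intervals mentioned above, on which its shape is fixed. We apply Lemma \ref{corrugation} to the family of all these coframes $e_\psi$, indexed by $(\eps,T_1,T_2,T_3)$, with $\rho$ as in \eqref{rho} and
\[
q_n=\tfrac s2\,\chi(t)\,p_n(v),\qquad\varphi_n=nt/\eps.
\]
The hypotheses hold: $\alpha=dt$, the derivatives of $\psi$ and $\chi$ are uniformly bounded, and the derivatives of $t$ and $v$ along the frame are smooth functions of $(v,\psi)$.

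We have $\sin\psi\ge s$ everywhere and $|Q|\le s/2$. So $\tilde S\ge s/2-O(\eps)$ on $v^\perp$. Where $\chi=1$, equations \eqref{gain}, \eqref{amplitudes} and \eqref{Spsi} give
\[
\langle\tilde Sv,v\rangle\ge-\frac{\eps s^2}{24}+\frac{\eps s^2}{12}-O(\eps^2)=\frac{\eps s^2}{24}-O(\eps^2).
\]
Where $\chi\ne1$, the same lower bound holds because $\psi'\ge s$. By \eqref{criterion}, we can now fix $\eps$ and $\mu>0$, depending only on $\delta$, such that $\tilde S\ge\mu$ and $|G-I|\le1/2$ for all $T_1,T_2,T_3$.

We take the coframe $\rho\tilde e$, normalized by $\rho(t_0)=r_0\sin\delta$. It is closed, and by (C2) its vorticity is at least $\mu/\rho$. By \eqref{rho},
\[
\log\frac{\rho(t_1)}{\rho(t_0)}=c_0-\frac{T_1}2+\frac{T_3}2,
\]
where $c_0$ depends only on $\delta$. We choose $T_1$ and $T_3$ so that $\rho(t_1)=r_1\sin\delta$. Then (a) follows from \eqref{polar}, for the balls centered at $-1$ and $1$.

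On the three inserted intervals, $\rho$ is successively decreasing, constant and increasing. The length of the rest of $[t_0,t_1]$ depends only on $\delta$. Hence $\rho\le c_1\max(r_0,r_1)$, with $c_1$ depending only on $\delta$, and the first part of (b) holds with $c(\delta)=\mu/c_1$. The second part holds when $T_2$ is large, since the value of $\rho$ on the second interval does not depend on $T_2$.

Finally, there is a smooth path $R(t)$ in $SO_3$ from $R_0$ to $R_1$, locally constant outside the second inserted interval, with $|R'|\le2\pi/T_2$. In the metric of $\tilde e$ we have $|dt|\le2$. By (C3) and (C2), the frame $bR$ has positive vorticity as soon as $4\pi/T_2<\mu$. This proves (c).
\end{proof}

Since $\theta$ is left invariant, the balls in (a) may have any centers. To attach a neck to an arbitrary convex frame, we use a logarithmic cutoff, as in the local flexibility lemma of Gromov and B\"ar--Hanke \cite{BH}.

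\begin{lemma}\label{local}
Let $e_0$ and $e_1$ be convex coframes near $0\in\R^3$ with $e_0(0)=e_1(0)$. There are convex coframes, arbitrarily $C^0$-close to $e_0$, which equal $e_1$ near $0$ and equal $e_0$ outside an arbitrarily small ball centered at $0$.
\end{lemma}

\begin{proof}
The closed form $B_1-B_0$ vanishes at $0$, so it has a primitive $\beta=O(|x|^2)$. Given $\tau>0$, take a function $\chi$ with values in $[0,1]$, equal to $1$ near $0$, supported in $|x|<\tau$, and such that $|x||\partial\chi|+|x|^2|\partial^2\chi|\le\tau$. A slowly varying function of $\log|x|$ will do. On $|x|<\tau$, the closed form $B=B_0+d(\chi\beta)$ satisfies
\[
B=B_0(0)+O(\tau),\qquad\partial B=(1-\chi)\,\partial B_0(0)+\chi\,\partial B_1(0)+O(\tau).
\]
By (C1) and \eqref{de}, for small $\tau$ it defines a closed coframe, whose matrix $A$ is linear in $\partial B$ with coefficients depending smoothly on $B$. Thus $A=(1-\chi)A_0(0)+\chi A_1(0)+O(\tau)$, which is positive definite for small $\tau$.
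\end{proof}

Any two positively oriented coframes agree at given points in suitable positively oriented charts. So a convex coframe can be modified to be isomorphic to $\theta$ near any given point.

\section{Convex hypersurfaces and the proofs of the theorems\label{Sproofs}}

The next proposition is Bryant's theorem \cite[Theorem 1]{Bryant}, combined with analytic approximation. We include the argument in order to cover twisted frames and open manifolds.

\begin{proposition}\label{embedding}
Suppose that $M$ has a twisted convex frame. Then $M$ embeds in a half-flat four-manifold with induced metric and shape operator arbitrarily close, in the strong $C^0$ topology, to the metric and the tensor $A$ of the frame. If the frame is not twisted, the four-manifold can be taken to be hyperk\"ahler.
\end{proposition}

\begin{proof}
The transition rotations define a flat bundle $\mathcal E$, and $B$ is a closed $\mathcal E$-valued $2$-form. Give $M$ a real analytic structure. We use two standard consequences of the theorems of Cartan and Grauert \cite{Cartan,Grauert}. First, the analytic de Rham complex computes the cohomology of a flat bundle. Second, the analytic sections of an analytic vector bundle are dense among the smooth ones in the strong $C^2$ topology. By the first, $B=B_0+d\beta$ with $B_0$ closed and analytic. By the second, applied to $\beta$, we may assume that $B$ is analytic.

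By (C1) and the Cauchy--Kovalevskaya theorem, the equation
\[
\partial_sB=de
\]
has a unique analytic solution near each point of $M\times\{0\}$, with the given initial value. The equation is invariant under constant rotations, so the local solutions fit together on a neighborhood of $M\times\{0\}$ in $M\times\R$. The condition $dB=0$ is preserved. Hence the components of $\omega=ds\wedge e+B$ are closed and satisfy $\omega^i\wedge\omega^j=2\delta_{ij}\,ds\wedge\operatorname{vol}$. Such a triple is hyperk\"ahler (see \cite{Bryant,FLS}), and its metric is $ds^2+|e|^2$. The triple is globally defined if the frame is not twisted.

Finally, if $\partial_se=We$, then $\partial_sB=((\tr W)I-W^T)B$. Comparing with \eqref{de}, we get $W=-A$. So the shape operator of $M\times\{0\}$ is $A$, for a suitable unit normal.
\end{proof}

Consider a connected, locally finite graph, possibly with loops and multiple edges, and a closed oriented three-manifold for each vertex. Their \emph{sum along the graph} is obtained by removing one ball for each end of an edge and inserting a cylinder over $S^2$ for each edge, compatibly with the orientations. For instance, $S^3$ with one loop gives $S^2\times S^1$. Hence the known structure theorem can be stated as follows. For closed manifolds it is the implication from (c) to (d) in Theorem \ref{main}. For open ones it is due to Gromov and Wang \cite{Wang}; see also \cite{BGS}.

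\begin{theorem}\label{structure}
An oriented three-manifold with a complete metric of uniformly positive scalar curvature is a sum of spherical space forms along a locally finite graph.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{complete}]
A half-flat manifold is Ricci-flat. By the Gauss equation, a hypersurface with shape operator $A$ has
\begin{equation}\label{Gauss}
\scal=2\sigma_2(A).
\end{equation}
If $A\ge I$, this is at least $6$.

Conversely, by Theorem \ref{structure}, write $M$ as a sum of oriented space forms $S^3/\Gamma_x$, with $\Gamma_x\subset SO_4$, indexed by the vertices $x$ of a locally finite graph. For each edge choose a radius $\delta\in(0,1)$ and a ball of that radius at each of its ends, in such a way that the closed balls in each $S^3/\Gamma_x$ are embedded and disjoint. Then choose $r_x\in(0,1/2]$ such that $r_x\le c(\delta)/2$ for each of the finitely many edges at $x$.

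We give $S^3/\Gamma_x$ the twisted coframe $r_x\theta$, remove the balls and insert the necks of Proposition \ref{neck}. The result is a twisted convex frame on $M$ with vorticity at least $2$. Since each neck has length at least $1$, a bounded set meets only finitely many of the compact pieces. So the metric is complete, and Proposition \ref{embedding} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{obstruction} and \eqref{Gauss}, each of (a) and (b) implies (c), which is equivalent to (d). Suppose that (d) holds. The construction in the previous proof, for a finite graph, gives a metric and a twisted convex frame on $M$, and proves (b).

The group $\pi_1(M)$ is the free product of the groups $\Gamma_x$ and a free group. Let $N\to M$ be the finite covering associated with the kernel of the natural homomorphism onto $\prod_x\Gamma_x$. Each component of the preimage of a punctured summand is a punctured $S^3$. On it, the twisted frame lifts to a frame, which is determined up to a constant rotation; we choose one. Each lifted neck has the frame $b$ of Proposition \ref{neck}, and at its two ends the chosen frames are $bR_0$ and $bR_1$, for constant rotations $R_0,R_1$. By part (c) of that proposition, they extend over the neck with positive vorticity, without changing the metric. We obtain a frame with positive vorticity on $N$, for the metric pulled back from $M$. It defines a space-like immersion $N\to SO(M)$, and (a) follows.
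\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
By Lemma \ref{local}, we may assume that each of the two coframes is isomorphic to $\theta$ near a closed ball of some small radius $\delta$. We replace these balls with the neck of Proposition \ref{neck}, for $r_0=r_1=1$. The coframes agree exactly at both ends, so the resulting convex frame is not twisted. Joining two disjoint balls of $(S^3,\theta)$ in the same way gives a convex frame on $S^2\times S^1$. Left quotients have the convex coframe $\theta$. The second assertion now follows from the first one and Proposition \ref{embedding}.
\end{proof}

\section{Convex frames on the three-sphere\label{Ssphere}}

A positively oriented coframe on $S^3$ has the form $G\theta$, with $G:S^3\to GL_3^+$. We call the class of $G$ in $\pi_3(GL_3^+)\cong\mathbb Z$ its \emph{degree}, taking as generator the map $g\mapsto\Ad_g$, where $\Ad_gx=gx\bar g$.

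\begin{lemma}\label{degreeone}
There is a convex coframe of degree one on $S^3$.
\end{lemma}

\begin{proof}
Let $D=\operatorname{diag}(-2,-2,\eps)$ in the basis $i,j,k$, and let $e=\Ad_gD\theta$. Since $\det D>0$, this coframe has degree one. Let $B_\theta$ be the $2$-form of $\theta$. Using $d(\Ad_gx)=2\Ad_g(\theta\times x)$, we compute
\begin{align*}
de&=\Ad_g\left(2(\tr D)I-4D\right)B_\theta=\Ad_g\operatorname{diag}(2\eps,2\eps,-8-2\eps)B_\theta,\\
B&=\Ad_g\operatorname{diag}(-2\eps,-2\eps,4)B_\theta.
\end{align*}
Let $v=gk\bar g$ be the Hopf map. Then $L=I+(1+\eps/2)vv^T$. So $e$ is closed and
\[
Sv=-\tfrac\eps4\,v,\qquad S=1+\tfrac\eps4\ \text{ on }v^\perp.
\]

We verify the hypotheses of Lemma \ref{corrugation} for this family, with $\rho=1$. We have $dv=2\Ad_g(\theta\times k)=v\times e$. Hence $L$ is tame, and so is the pullback by $v$ of any fixed smooth function or $1$-form on $S^2$. Also, $\alpha=\eps\theta^3$, where $\theta^3=\langle\theta,k\rangle$. Let $h_n$ be a section of the Hopf map over $V_n$, and write $g=h_n(v)\exp(s_nk)$ on $v^{-1}(V_n)$, with $s_n\in\R/2\pi\mathbb Z$. Then $\theta^3=ds_n+v^*h_n^*\theta^3$. Thus $\varphi_n=ns_n$ satisfies
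\[
d\varphi_n-n\alpha/\eps=-n\,v^*h_n^*\theta^3,
\]
which is tame over a relatively compact neighborhood of $\supp p_n$ in $V_n$.

We apply the lemma with $q_n=\frac9{10}p_n(v)$. By \eqref{amplitudes},
\[
\tilde S\ge\tfrac1{10}-O(\eps)\ \text{ on }v^\perp,\qquad\langle\tilde Sv,v\rangle\ge\left(\tfrac{27}{100}-\tfrac14\right)\eps-O(\eps^2).
\]
By \eqref{criterion}, $\tilde e$ is convex for small $\eps$. It is homotopic to $e$, since $G=I+O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
We show first that convex coframes $G_1\theta$ and $G_2\theta$, of degrees $d_1$ and $d_2$, give rise to one of degree $d_1+d_2$. Pulling back by diffeomorphisms isotopic to the identity, we may assume that $G_1(-1)=G_2(1)=I$. By Lemma \ref{local}, we may then assume that $G_1=I$ near $-1$ and $G_2=I$ near $1$. We form the connected sum $N$ at these points. Its convex coframe is $Ge_0$, where $e_0$ is obtained by joining two copies of $\theta$ with the same neck, and $G$ equals $G_1$, $I$ and $G_2$ on the three pieces. The map $G$ has degree $d_1+d_2$. So it suffices to see that $e_0$ is homotopic to the pullback of $\theta$ by a diffeomorphism $N\to S^3$.

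The complement of the two remaining poles in $N$ is $S^2\times\R$. The coframe $e_0$ is homotopic to the uncorrugated one, $\rho e_\psi$, where $\psi:\R\to(0,\pi)$ solves $\psi'=\sin\psi$ near $\pm\infty$. We deform $\psi$ linearly into a function $\psi_1$ with $\psi_1'>0$ that agrees with $\psi$ outside a compact set. The map $(v,t)\mapsto\cos\psi_1+\sin\psi_1\,v$ extends to a diffeomorphism $N\to S^3$. By \eqref{polar}, the pullback of $\theta$ differs from $\rho e_{\psi_1}$ only by positive factors in the two summands of \eqref{epsi}, and these factors equal $1$ near the poles. So the two coframes are homotopic, as desired.

By Lemma \ref{degreeone}, there are therefore convex coframes $e=G\theta$ of every degree $d\ge1$. For a constant unit vector $w$, the form $\gamma=\langle w,e\rangle$ satisfies, by \eqref{de},
\[
\gamma\wedge d\gamma=-\left(\tr S-\langle Sw,w\rangle\right)\operatorname{vol}.
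\]
So $\gamma$ is a contact form with the same sign as $\theta^3$. In the trivialization $\theta$, its kernel is described by the map $G^Tw/|G^Tw|:S^3\to S^2$, which has Hopf invariant $\pm d$. Hence it is not homotopic to $\ker\theta^3$. By Eliashberg's theorem \cite{Eliashberg}, every tight contact structure on $S^3$ with that sign is isotopic to $\ker\theta^3$. Consequently, $\ker\gamma$ is overtwisted.
\end{proof}

\begin{remark}\rm
The metrics in Theorem \ref{exotic} cannot be round. By \cite{Salvai}, the frame bundle of the round sphere is doubly covered by $S^3\times S^3$, with half the difference of the round metrics. A space-like section lifts to the graph of a map $S^3\to S^3$ that strictly shortens tangent vectors. Such a map has degree zero, and so the frame is homotopic to the left invariant one.
\end{remark}

\end{document}
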